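# Scattering bright solitons: from mean-field jumps to quantum superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross-Pitaevskii equation (GPE) predicts jumps in the transmission of a slow bright soliton through a barrier. Gertjerenken *et al.* conjectured that these jumps signal quantum superpositions on the $N$-particle level. We prove this for a delta barrier and kinetic energies below 3/4 of the binding energy, provided that on both sides of the jump the GPE-solution carries away an explicit minimal momentum. For weak barriers we prove this condition as well. For all large $N$, a suitable incident velocity produces a 50:50 superposition of two branches whose transmitted atom numbers differ by an amount proportional to $N$. The main tool is a monotonicity estimate for the outgoing momentum that is uniform in time and in $N$. We also show that, except at countably many barrier strengths, no atoms stay bound to the barrier.

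## I. Introduction

Attractive atoms in a waveguide form bright solitons [1], and such solitons have been split on narrow barriers [2]. A fast soliton divides much like a single-particle wave [3]. For a slow one, the GPE transmission coefficient jumps [4–7].

Gertjerenken, Billam, Khaykovich and Weiss [5] explained the jumps by energy conservation. A fraction $r$ can separate from a soliton of ground-state energy $E_0$ only if $E_{\rm kin}/|E_0|\ge 3r(1-r)$. Fractions near $1/2$ are therefore forbidden for $E_{\rm kin}<\frac34|E_0|$. They conjectured that the jumps indicate mesoscopic quantum superpositions (MQS).

Multi-orbital simulations [4], few-particle calculations [5] and truncated Wigner sampling [7] support this picture; see also Ref. [8]. The rigorous results known to us, due to Weiss and Castin [9], concern elastic scattering, $E_{\rm kin}/|E_0|<3/(N+1)$. That range shrinks to zero in the limit in which the GPE holds.

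Here we prove the formation of MQS at fixed $E_{\rm kin}/|E_0|$, that is, at energies of order $N$ times the elastic threshold. The difficulty is the order of limits. The GPE describes $N\to\infty$ at fixed time, where the gas stays condensed, whereas the outcome of a collision is defined by $t\to\infty$ at fixed $N$.

Section II defines the models and Sec. III the allowed states. Section IV states and proves the main result. Section V verifies its hypothesis for weak barriers, and Sec. VI concludes. Two technical proofs are in the appendices.

## II. Models

With $\hbar=m=1$ and $g_{\rm 1D}=-2/N$, the bosonic Hamiltonian is

$$H=\sum_j\Big[\tfrac12p_j^2+v\delta(x_j)\Big]-\frac2N\sum_{i<j}\delta(x_i-x_j),\qquad v>0. \tag{1}$$

The free soliton has energy $E_0=-(N^2-1)/(6N)$ [10]. Set $\beta_j=N^{-1}\sum_k{\rm sgn}(x_j-x_k)$ and $D_j=\partial_j+\beta_j$. Expanding the squares shows that

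$$h\equiv\frac{H-E_0}{N}=\frac1N\sum_j\Big[\tfrac12D_j^\dagger D_j+v\delta(x_j)\Big]\ge0. \tag{2}$$

We use the conserved norms $\|\Psi\|_\pm=\|(1+h)^{\pm1/2}\Psi\|$. Uniformly in $N$, $\|\Psi\|_+^2$ is equivalent to $\|\Psi\|^2+N^{-1}\|\nabla\Psi\|^2$.

The initial state is the exact quantum soliton with a Gaussian wave packet for the center of mass $X$:

$$\Psi_u(0)\propto\exp\Big[-\frac1N\sum_{i<j}|x_i-x_j|-\frac{N\omega}2(X-x_0)^2+iNu(X-x_0)\Big]. \tag{3}$$

Here $\omega>0$ and $x_0<0$ are fixed, and $u$ is the velocity. The corresponding GPE problem is

$$i\partial_t\varphi=-\tfrac12\partial_x^2\varphi+v\delta(x)\varphi-2|\varphi|^2\varphi,\qquad \varphi(x,0)=2^{-1/2}e^{iux}\,{\rm sech}(x-x_0). \tag{4}$$

We call a sequence of states *condensed* in $\varphi$ if its one-body density matrix tends to $|\varphi\rangle\langle\varphi|$ as $N\to\infty$.

The state (3) is condensed in $\varphi(\cdot,0)$. It suffices to check $u=0$. The gaps between neighboring atoms are independent exponential variables with means $N/[2k(N-k)]$. Hence the empirical distribution function tends to $\frac12[1+\tanh(x-x_0)]$, and $\beta_1$ tends to $\tanh(x_1-x_0)$. Since $D_1\Psi=-\omega(X-x_0)\Psi\to0$, we get $[\partial_1+\tanh(x_1-x_0)]\Psi\to0$. The operator $(\partial+\tanh)^\dagger(\partial+\tanh)$ has kernel spanned by sech and a unit gap, which proves the claim.

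Condensed states with bounded kinetic energy per atom remain condensed in the GPE-solution at every fixed time. This is the main theorem of Liard [11], applied to $-\frac12\partial^2+v\delta$ with form domain $H^1$. Its hypotheses hold because:

- the contact interaction is infinitesimally form bounded;
- the cubic term is Lipschitz, in both $L^2$ and $H^1$, on bounded subsets of $H^1$;
- for $\xi\in H^1$, the map $\Phi\mapsto\xi(x)\Phi(x,x)$ is compact from $H^1(\mathbb R^2)$ to $H^{-1}(\mathbb R)$.

Such states obey the law of large numbers

$$\Big\|\Big(\frac1N\sum_jo_j-\langle\varphi,o\varphi\rangle\Big)\Psi\Big\|_-\to0. \tag{5}$$

For bounded one-body operators $o$ this holds even in $L^2$. It extends to $\delta(x)$ and to $\xi(x)p$ with smooth bounded $\xi$, because these are norm limits of bounded operators as maps $H^1\to H^{-1}$.

On the state (3), the barrier-free part of $h$ acts as $(\sum_jp_j)^2/2N^2$. Together with Eq. (5), this gives

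$$\|(h-\varepsilon)\Psi_u(t)\|_-\to0,\qquad \varepsilon(u)=\tfrac12u^2+\tfrac12v\,{\rm sech}^2x_0, \tag{6}$$

uniformly in $t$ and in bounded $u$. For a distant start, $6\varepsilon=E_{\rm kin}/|E_0|$, so the regime of Ref. [5] is $\varepsilon<1/8$.

Let $\zeta$ be real and bounded with $|\partial_j\zeta|\le C/N$. The identity

$$\langle\zeta\Psi,(h-\varepsilon)\zeta\Psi\rangle={\rm Re}\langle\zeta^2\Psi,(h-\varepsilon)\Psi\rangle+\frac{\langle|\nabla\zeta|^2\rangle}{2N}$$

then yields

$$\langle\zeta\Psi,h\,\zeta\Psi\rangle=\varepsilon\|\zeta\Psi\|^2+o(1). \tag{7}$$

Throughout, $o(1)$ refers to $N\to\infty$ and is uniform in time.

## III. Energetically allowed states

Let $\chi$ increase from 0 to 1, and write $\chi_j=\chi(x_j)$, $\bar\chi=N^{-1}\sum_j\chi_j$ and $\mathcal V=N^{-2}\sum_{j<k}(\chi_j-\chi_k)^2$. For $0\le s\le1$, insert $\sigma_j=s(\chi_j-\bar\chi)$ into

$$\tfrac12\|D_j\Psi\|^2\ge\langle\sigma_j\beta_j-\tfrac12\partial_j\sigma_j-\tfrac12\sigma_j^2\rangle .$$

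We have $\sum_j\sigma_j\beta_j=\frac sN\sum_{j<k}|\chi_j-\chi_k|\ge sN\mathcal V$ and $\sum_j\sigma_j^2=s^2N\mathcal V$. Therefore

$$h\ge\Big(s-\frac{s^2}2\Big)\mathcal V+\frac1N\sum_j\Big[v\delta(x_j)-\frac s2\chi'(x_j)\Big]. \tag{8}$$

For $v\le1/2$, a step at the origin and $s=2v$ give $h\ge2v(1-v)\,r(1-r)$, where $r$ is the fraction of atoms on the right. Unlike the bound of Ref. [5], this also holds while the soliton overlaps the barrier.

Now let $\chi$ rise across a strip of width $d\ge1$, with $\chi'\le2/d$. Denote the fractions of atoms to the left of, inside and to the right of the strip by $\rho_L$, $\sigma$ and $\rho_R$. With $s=1$,

$$h\ge\tfrac12\mathcal V-\frac1d,\qquad \mathcal V\ge\rho_L\rho_R,\qquad \mathcal V\ge\bar\chi(1-\bar\chi)-\frac\sigma4. \tag{9}$$

For $\varepsilon<1/8$, the edges of the forbidden window are

$$r_\pm=\tfrac12\big(1\pm\sqrt{1-8\varepsilon}\big).$$

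Let $n$ count the atoms to the right of any fixed point of the strip. For every $\eta>0$,

$${\rm Prob}\big(r_-+\eta<n/N<r_+-\eta\big)\le C_\eta\big(\langle\sigma\rangle+d^{-1}\big)+o(1). \tag{10}$$

To prove this, take $\zeta=\zeta(\bar\chi)$ equal to 1 on $[r_-+\eta/2,\,r_+-\eta/2]$ and supported in $[r_-+\eta/4,\,r_+-\eta/4]$. On its support, $\frac12\bar\chi(1-\bar\chi)-\varepsilon\ge c_\eta>0$. Equations (7) and (9) give $c_\eta\|\zeta\Psi\|^2\le\langle\sigma\rangle+d^{-1}+o(1)$. Since $|n/N-\bar\chi|\le\sigma$, Markov's inequality completes the proof.

## IV. Scattering dynamics

### A. From jumps to superpositions

The momenta per atom that the GPE-solution carries to the right and to the left are

$$\Pi_\pm(u)=\limsup_{t\to\infty}\frac1t\int(\pm x)_+\,|\varphi(x,t)|^2dx ,$$

where $y_+=\max(y,0)$. We call $u$ *transmitting* if $\Pi_+>\sqrt2\,\varepsilon$ and *reflecting* if $\Pi_->\sqrt2\,\varepsilon$. For a distant start and $\varepsilon<1/8$, it suffices that 36% of the incident momentum goes in the respective direction. Let $n_L$ count the atoms in $x>L$.

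**Theorem.** *Let $u_1$ be reflecting and $u_2$ transmitting, with $\varepsilon(u_1),\varepsilon(u_2)<1/8$. For every $\eta>0$ and all sufficiently large $N$:*

*(i) For every $t\ge N$ there are a velocity $u$ between $u_1$ and $u_2$ and a point $L\in[0,N^{4/5}]$ such that, in the state $\Psi_u(t)$,*

$${\rm Prob}\Big(\frac{n_L}N\ge r_+-\eta\Big)\ge\frac12-\eta,\qquad{\rm Prob}\Big(\frac{n_L}N\le r_-+\eta\Big)\ge\frac12-\eta. \tag{11}$$

*(ii) If $v$ lies outside a fixed countable set, there are a velocity $u$ between $u_1$ and $u_2$ and times $t_k\to\infty$ at which Eq. (11) holds with $L=0$. Along these times, the probability of finding any atom within a fixed distance of the barrier tends to zero.*

The state is pure, so Eq. (11) describes a coherent superposition. Its quantum Fisher information for $n_L$ satisfies

$$4\,{\rm Var}\,n_L\ge(1-8\varepsilon-C\eta)N^2 .$$

States entangled only within groups of $k$ atoms have Fisher information at most $kN$ [12]. Hence the entanglement depth is proportional to $N$.

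If the velocities just below some $u_c$ are reflecting and those just above are transmitting, $u_1$ and $u_2$ can be taken arbitrarily close to $u_c$. The MQS then occurs at velocities that converge to the mean-field jump.

### B. $N$-particle quantum physics: the soliton does not return

**Proposition 1.** *If $u$ is transmitting, there are $c_0>0$ and $T$ such that more than half of the atoms lie in $x>c_0t$ with probability $1-o(1)$, uniformly for $t\ge T$. The mirror statement holds if $u$ is reflecting.*

We use a convex propagation observable, as in $N$-body scattering theory [13]. The standard constructions have $N$-dependent constants. We avoid this by averaging over moving cuts $x=ct$, with a weight that suppresses cuts passing through a lump of atoms.

Fix $0<a<1$ and a smooth convex $f$ with $f(y)=y_+$ for $|y|\ge1$. With $\ell=t^{2/3}$ and $y_j=(x_j-ct)/\ell$, define

$$G_c=\frac\ell N\sum_jf(y_j)-\frac{t(c-2a)^2}{2a},\qquad F=\ell\ln\int_{a/2}^{5a/2}e^{G_c/\ell}\,\frac{dc}{2a}, \tag{12}$$

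$$B_t=\partial_tF+\tfrac12(\nabla F\cdot p+p\cdot\nabla F).$$

The operator $B_t$ is the time derivative of $F$ and measures the outgoing momentum per atom.

Appendix A proves the following for $t\ge T\ge(4/a)^3$. First,

$$0\le N\partial_jF\le1,\qquad\partial_jF=0\ \text{ for }x_j\le at/4,\qquad\partial_tF\le t^{-1/3}. \tag{13}$$

Second, for every Gaussian distribution function $\Theta$,

$$\big\langle\Theta(B_t+C_aT^{-1/6})\big\rangle_t\ge\big\langle\Theta(B_T)\big\rangle_T-\frac{C_{a,\Theta}}{N}\|\Psi\|_+^2. \tag{14}$$

The constants do not depend on $N$, $t$ or $T$.

*Proof of Proposition 1.* Choose $\sqrt2\,\varepsilon<b<b'<b''<\Pi_+$. Let $F[\varphi]$ be the function (12) with averages over atoms replaced by integrals against $|\varphi|^2$. Since $f\ge y_+$,

$$F[\varphi]\ge\int x_+|\varphi|^2dx-4at .$$

For small $a$ there are thus arbitrarily large times $T$ at which $b_T\equiv dF[\varphi]/dt>b''$.

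Fix such a $T$. The operator $B_T$ is built from the averages $N^{-1}\sum_jf'(y_j)p_j$ and from continuous functions of bounded one-body averages. Equation (5) therefore gives $\|(B_T-b_T)\Psi(T)\|_-\to0$. The group $e^{isB_T}$ is bounded in $\|\cdot\|_+$, locally uniformly in $s$ (Appendix A). Hence $\langle e^{isB_T}\rangle\to e^{isb_T}$.

Take $T$ so large that $C_aT^{-1/6}<b''-b'$. Apply Eq. (14) with $\Theta$ centered at $b''$ and arbitrarily narrow. This gives

$$\sup_{t\ge T}{\rm Prob}(B_t<b')=o(1). \tag{15}$$

It remains to show that a minority of the atoms cannot carry this much momentum. Choose $\lambda<1/\sqrt2$ with $\lambda b>\varepsilon$. We have

$$e^{i\lambda NF}he^{-i\lambda NF}=h-\lambda(B_t-\partial_tF)+\tfrac12\lambda^2N|\nabla F|^2 .$$

Apply Eq. (9) with the strip $[at/8,at/4]$. By Eq. (13), $N|\nabla F|^2\le\rho_R$, so

$$h-\lambda B_t\ge\tfrac12\rho_R(\rho_L-\lambda^2)-C_at^{-1/3}. \tag{16}$$

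Let $\tilde\rho\le\rho_L$ be a smoothed fraction that counts atoms fully in $x\le at/16$ and not at all in $x\ge at/8$. Let $\zeta(\tilde\rho)$ vanish for $\tilde\rho\le\lambda^2$ and equal 1 for $\tilde\rho\ge1/2$.

Since $\|[B_t,\zeta]\|=O(1/N)$, Eq. (15) implies that the spectral component of $\zeta\Psi$ in $B_t<b$ is $o(1)$. Also, $\|B_t\zeta\Psi\|$ is bounded. Thus $\langle\zeta\Psi,B_t\zeta\Psi\rangle\ge b\|\zeta\Psi\|^2-o(1)$. Equations (7) and (16) now give

$$(\lambda b-\varepsilon-C_at^{-1/3})\,\|\zeta\Psi\|^2\le o(1).$$

For large $T$ the bracket is bounded away from zero, so $\|\zeta\Psi\|=o(1)$. This proves the claim with $c_0=at/(16t)=a/16$. ∎

### C. Proof of the theorem

The function $\varepsilon(u)$ is convex, so it stays below $1/8$ between $u_1$ and $u_2$. By unitarity and Eq. (3), at all times

$$\|\Psi_u(t)-\Psi_{u'}(t)\|\le\sqrt{N/2\omega}\;|u-u'|. \tag{17}$$

*(i)* Cover the velocity interval by $O(N^{0.6})$ points with spacing $N^{-0.6}$. Divide $[0,N^{0.8}]$ into about $N^{0.7}$ strips of width $N^{0.1}$. Summed over all strips and all these velocities, the occupations $\langle\sigma\rangle$ total $O(N^{0.6})$.

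Some strip therefore has $\langle\sigma\rangle=O(N^{-0.1})$ at all grid velocities. By Eq. (17), the same holds at every velocity in the interval. Take $L$ in that strip. By Eq. (10), the window $(r_-+\eta,\,r_+-\eta)$ has probability $o(1)$, uniformly in $u$.

The function $Q(u)={\rm Prob}(n_L>N/2)$ is continuous. For $t\ge N$ and large $N$ we have $c_0t>L$. Proposition 1 then gives $Q(u_1)=o(1)$ and $Q(u_2)=1-o(1)$. At some intermediate velocity $Q=1/2$, and Eq. (11) follows.

*(ii)* Fix a large $N$. Appendix B shows that, outside a countable set of $v$, the probability of finding an atom in $[-d,d]$ has vanishing long-time average for every $d$.

Apply this to increasingly fine finite velocity grids and use Eq. (17). We obtain $t_k\to\infty$ and $d_k\to\infty$ such that the probability of finding an atom in $[-d_k,d_k]$ at time $t_k$ tends to zero, uniformly in $u$.

The argument of (i), with this strip and $L=0$, gives velocities $u^{(k)}$ with $Q=1/2$. A subsequence converges, and by Eq. (17) its limit has the required properties. ∎

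## V. Predictions for the GPE-solutions

### A. The jump

The hypothesis of the theorem forces a jump of the mean-field transmission

$$\mathcal T(u)=\lim_{L\to\infty}\liminf_{t\to\infty}\int_L^\infty|\varphi|^2dx .$$

Evaluate Eq. (9) in product states as $N\to\infty$, with the strip $[L,2L]$, at times that realize the lower limit. Letting $L\to\infty$ gives $\mathcal T(1-\mathcal T)\le2\varepsilon$.

Proposition 1 and the mean-field limit give $\mathcal T(u_1)\le1/2\le\mathcal T(u_2)$. Hence $\mathcal T(u_1)\le r_-$ and $\mathcal T(u_2)\ge r_+$, while no velocity in between yields a value in the forbidden window.

### B. Weak barriers

**Proposition 2.** *Let $u=\nu\sqrt v$ with fixed $\nu>0$. For all sufficiently small $v$, the velocity $u$ is reflecting if $\nu<\tanh|x_0|$ and transmitting if $\nu>\tanh|x_0|$.*

For every sufficiently weak barrier the theorem is therefore unconditional. The MQS forms at $6\varepsilon\approx3v$, independently of $N$, with $r_-\approx v$.

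The underlying Newtonian dynamics was proved over finite times by Holmer and Zworski [14]. To reach infinite times we use the perturbation theory of the Zakharov-Shabat eigenvalue [15].

*Proof.* Put $q=\sqrt2\,\varphi$. The barrier-free excess energy is at most $\varepsilon=O(v)$. By orbital stability [16], $q$ stays within $O(\sqrt v)$ in $H^1$ of some $e^{i\gamma}{\rm sech}(x-Y)$ at all times.

We may fix $Y$ by $\int\Lambda(x-Y)|\varphi|^2dx=0$, where $\Lambda(y)=v^{-1/4}\tanh(v^{1/4}y)$. This moves the center by only $O(\sqrt v)$. The continuity equation then gives $\dot Y=P+O(v)$, where $P={\rm Im}\int\bar\varphi\varphi'$.

Consider the spectral problem

$$\phi_1'=-ik\phi_1+q\phi_2,\qquad\phi_2'=ik\phi_2-\bar q\phi_1 .$$

For $q={\rm sech}\,y$ with $y=x-Y$, it has the simple eigenvalue $k=i/2$, with $\phi={\rm sech}\,y\,(e^{-y/2},-e^{y/2})$. This eigenvalue is also isolated in the space with weight $e^{|y|/4}$. It therefore persists for the actual $q$, and the eigenfunction changes by $O(\sqrt v\,e^{-|y|/4})$.

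Its first variation is

$$\delta k=\frac{\int(\phi_2^2\,\delta q+\phi_1^2\,\delta\bar q)}{2i\int\phi_1\phi_2}. \tag{18}$$

Set $U=-2\,{\rm Re}\,k$. At the resting soliton, $U$ and $P$ both vanish, and both have first variation $\int{\rm sech}\,y\tanh y\;{\rm Im}\,\delta q$. Hence $U=P+O(v)$.

The barrier-free flow conserves $k$. Inserting the barrier term $\dot q=-iv\delta(x)q$ into Eq. (18) gives

$$\dot Y=U+O(v),\qquad\dot U=v\,{\rm sech}^2Y\tanh Y+O\big(v^{3/2}e^{-|Y|/2}\big). \tag{19}$$

On bounded intervals of $\sqrt v\,t$, this converges to Newton's equation in the potential $\frac v2{\rm sech}^2Y$. The Newtonian particle passes the top exactly when $\nu>\tanh|x_0|$.

In either case, $Y$ reaches any prescribed large distance $Y_1$, moving outwards with speed close to $\sqrt{2\varepsilon}$. As long as the speed stays above half of this value, Eq. (19) bounds its further change by $C\sqrt v\,e^{-Y_1/2}$. For large $Y_1$ it therefore does so forever.

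Almost all of the norm travels with $Y$. The corresponding $\Pi_\pm$ is thus at least a fixed multiple of $\sqrt v$, which exceeds $\sqrt2\,\varepsilon=O(v)$. ∎

## VI. Conclusion

Below $\frac34|E_0|$, reflecting and transmitting mean-field solutions are separated by a macroscopic superposition of the exact dynamics. At reflecting and transmitting velocities, the majority of the atoms follows the GPE outcome for all times. This extends the rigorous theory of soliton MQS from the elastic regime to kinetic energies proportional to the binding energy.

The result has three limitations:

- The control parameter is the velocity, at fixed barrier strength.
- We have verified the momentum condition analytically only for weak barriers. For stronger ones it remains a condition on two GPE-solutions.
- We have not determined the shortest formation time, or the fringe contrast on recombining the two branches, which may be internally excited.

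## Appendix A: Monotonicity of the outgoing momentum

Let $\mathbb E$ denote the average over $c$ with density $\pi_c=e^{(G_c-F)/\ell}$ relative to $dc/2a$. Put $w_j=f''(y_j)/\ell$ and $S=at/\ell\ge4$. Constants may depend on $a$.

### 1. Derivatives

We have $N\partial_jF=\mathbb E f'(y_j)$ and

$$\partial_tF=\mathbb E\,\partial_tG_c-\dot\ell\,\mathbb E\ln\pi_c .$$

Since $\mathbb E\ln\pi_c\ge0$, $0\le f'\le1$ and $0\le f-yf'\le1$, Eq. (13) follows.

Write $F=G_{2a}+\ell\ln\int e^{\gamma_c}dc/2a$, where $\gamma_c=(G_c-G_{2a})/\ell=O(t/\ell)$. Because $f''$ has compact support and $t\dot\ell\le\ell$, every derivative of $\gamma_c$ of order $k\ge1$ is $O(\ell^{-k})$. There is an extra factor $1/N$ if it involves a coordinate $x_j$, and it vanishes if it involves two different coordinates.

Derivatives of the logarithm are sums of joint cumulants of these derivatives. Hence, for $k+r\ge1$,

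$$|\partial_t^k\partial_{j_1}\cdots\partial_{j_r}F|\le C\ell^{1-k-r}N^{-d}, \tag{A1}$$

where $d$ is the number of distinct indices among $j_1,\dots,j_r$. In particular, $\Delta^2F=O(\ell^{-3})$.

### 2. The cut avoids lumps of atoms

Let $\mu$ be the fraction of atoms with $|y_j|\le1$. As a function of $z=ct/\ell\in[S/2,5S/2]$,

$$g(z)\equiv\frac{G_c}\ell=\frac1N\sum_jf(x_j/\ell-z)-\frac{(z-2S)^2}{2S}.$$

For all real $z$ we have $1-z/S\le g'\le2-z/S$. Thus $\int_{-\infty}^{S/2}e^g\le2e^{g(S/2)}\le\int_{S/2}^Se^g$, and likewise at the other end. So the allowed interval carries at least half of $\int_{\mathbb R}e^g$.

Convexity of $f$ gives, for $\tau>0$,

$$g(z+\tau)+g(z-\tau)-2g(z)\ge\mu(z)(\tau-3)-\tau^2/S .$$

By the arithmetic-geometric mean inequality,

$$\int_{\mathbb R}e^g\ge2e^{g(z)-3/2}\int_0^\infty e^{\mu\tau/2-\tau^2/2S}d\tau\ge C^{-1}\sqrt S\,e^{g(z)+\mu^2S/8}.$$

The probability density of $z$ is therefore at most $CS^{-1/2}e^{-\mu^2S/8}$. Since $\int\mu\,dz=2$,

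$$\mathbb E\mu^3\le CS^{-3/2}. \tag{A2}$$

### 3. Positivity

The vector field $\nabla F$ is tangent to all planes $x_i=x_j$ and $x_j=0$. Consequently $\Gamma=\partial_tB+i[H,B]$ is a bounded form on $H^1$, and the barrier does not contribute to it:

$$\Gamma=\partial_t^2F+2\,{\rm Re}(\nabla\partial_tF\cdot p)+p\cdot F''p-\tfrac14\Delta^2F-\frac2{N^2}\sum_{i<j}\delta(x_i-x_j)\,\mathbb Ew_j. \tag{A3}$$

The last term uses $\frac12(\partial_i-\partial_j)^2F=\mathbb Ew_j/N$ at $x_i=x_j$.

The first three terms form the space-time Hessian of $F$. Along a straight line with velocities $\dot x_j$, direct differentiation gives

$$\ddot F=\mathbb E\ddot G_c+\ell\,{\rm Var}\Big(\frac d{dt}\frac{G_c}\ell\Big)-\ddot\ell\,\mathbb E\ln\pi_c,$$

$$\ddot G_c=\frac1N\sum_j\Big[w_j(\dot x_j-c-\dot\ell y_j)^2+\ddot\ell\,(f-yf')(y_j)\Big].$$

The last two terms of $\ddot F$ are non-negative, because $\ddot\ell<0$. By the diamagnetic inequality, the Hessian part of $\langle\Gamma\rangle$ is therefore at least

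$$\frac1N\sum_j\int\mathbb Ew_j\,\big|\partial_j|\Psi|\big|^2-|\ddot\ell| .$$

For each $c$, define

$$b_j=\frac1{2N}\sum_{i\ne j,\ |y_i|\le1}{\rm sgn}(x_j-x_i),\qquad|b_j|\le\frac\mu2 .$$

Expanding $(\partial_j|\Psi|+b_j|\Psi|)^2\ge0$ and integrating by parts yields

$$\int\pi_cw_j\big|\partial_j|\Psi|\big|^2\ge\int\big[\partial_j(\pi_cw_jb_j)-\pi_cw_jb_j^2\big]|\Psi|^2 .$$

On the support of $w_j$ we have $\partial_jb_j=N^{-1}\sum_{i\ne j}\delta(x_i-x_j)$. This term cancels the attraction in Eq. (A3) exactly.

The remaining terms are bounded by $C\ell^{-2}+C\,\mathbb E\mu^3/\ell$. With Eq. (A2) and $\ell=t^{2/3}$, we obtain

$$\Gamma\ge-Ct^{-7/6}. \tag{A4}$$

### 4. Functions of $B$

By Eq. (A1), commuting any coefficient in Eq. (A3) with $B$ gains a factor $O(1/N\ell)$. The same holds for the momenta, measured in the norm $\|\cdot\|_+$. It also holds for the contact terms, since tangency gives

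$$\nabla F\cdot\nabla\delta(x_i-x_j)=-\frac{\mathbb Ew_j}{N}\,\delta(x_i-x_j).$$

As a form on $\|\cdot\|_+$, $\Gamma$ is $O(1/\ell)$. It follows that $[\Gamma,B]=O(1/N\ell^2)$, and that $e^{isB}$ has norm at most $Ce^{C|s|}$ in $\|\cdot\|_+$.

Put $\tilde B=B+C\int_T^ts^{-7/6}ds$ and $\tilde\Gamma=\Gamma+Ct^{-7/6}\ge0$. Duhamel's formula gives

$$\frac d{dt}\langle e^{is\tilde B}\rangle=is\int_0^1\langle e^{i(1-\tau)s\tilde B}\,\tilde\Gamma\,e^{i\tau s\tilde B}\rangle\,d\tau .$$

Write $\Theta'=\vartheta^2$, where $\vartheta$ is a Gaussian. Represent these functions by Fourier integrals and commute the exponentials through $\tilde\Gamma$. The Gaussian Fourier transforms absorb the factors $e^{C|s|}$, and we find

$$\frac d{dt}\langle\Theta(\tilde B)\rangle=\langle\vartheta(\tilde B)\tilde\Gamma\vartheta(\tilde B)\rangle+O\Big(\frac{\|\Psi\|_+^2}{N\ell^2}\Big).$$

The first term is non-negative, and $\ell^{-2}$ is integrable in time. This proves Eq. (14).

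## Appendix B: Generic barriers bind no atoms

Fix the coupling $2/N$. Let $H_n(v)$ be the Hamiltonian of $n\le N$ distinguishable atoms, with kinetic part $K$, potential part $V$ and barrier operator $W=\sum_j\delta(x_j)$. We first prove:

*For all but countably many $v>0$, no $H_n(v)$ has an eigenvalue.*

The proof follows a hypothetical eigenvalue to $v=0$, where translation invariance excludes it. The use of exponential decay to pass thresholds follows ideas of Froese, Herbst and Perry [17].

### 1. Known results

Let $A$ be the generator of dilations. The thresholds of $H_n(v)$ are zero and the sums of bound-state energies of its subsystems. Delta potentials are homogeneous and relatively form compact in their own variable, so the following two results apply.

*Mourre estimate* [18]. The thresholds form a closed countable set. Since $i[H_n,A]=K+H_n$, the estimate at a non-threshold energy $\lambda$ takes the form

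$$\langle K+\lambda\rangle\ge c\|\Psi\|_{H^1}^2-C\|(H_n-\lambda)\Psi\|_{H^{-1}}^2-\langle\mathcal C\rangle, \tag{B1}$$

with $c>0$ and $\mathcal C:H^1\to H^{-1}$ compact.

*Balslev-Combes theorem* in form version [19], whose proof does not depend on the dimension. For an eigenfunction $\psi$ at a non-threshold energy, $e^{izA}\psi$ extends analytically, with values in $H^1$, to $|{\rm Im}\,z|\le\theta_0=\pi/8$.

We argue by induction on $n$; the case $n=1$ is elementary. Call $v$ *regular* if no $H_m(v)$ with $m<n$ has an eigenvalue. By induction, all but countably many $v$ are regular. A free cluster has exactly one bound state [10], so for regular $v$ the thresholds form a finite set $\mathcal S$ that does not depend on $v$.

### 2. Eigenvalues lie on analytic curves

Let $\mathcal X_\theta$ be the Hilbert space of functions $\Psi$ with $\Psi_\pm=e^{\mp\theta A}\Psi\in H^1$. For $\Psi=e^{\alpha|x|}\psi$ and $\lambda=E+\alpha^2/2$, the eigenvalue equation becomes

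$$M_\pm\Psi_\pm\equiv\big(e^{\mp i\theta}K+V+i\alpha p_r-e^{\pm i\theta}\lambda\big)\Psi_\pm=0,$$

where $p_r=|x|^{-1/2}A|x|^{-1/2}$.

*Claim.* If $\alpha\ge0$, $\lambda$ is not a threshold and $\theta$ is small, then $M:\mathcal X_\theta\to H^{-1}\oplus H^{-1}$ has closed range and finite-dimensional kernel.

Otherwise there is a normalized sequence $\Psi\rightharpoonup0$ with $M\Psi\to0$. By compactness, $\phi=|x|^{-1/2}\Psi\to0$ in $L^2$. Homogeneity gives $\langle p_r\rangle_\pm=\langle\phi,Ae^{\mp2\theta A}\phi\rangle$. Subtracting the imaginary parts of $\langle M_\pm\rangle_\pm$, we find

$$\sin\theta\sum_\pm\langle K+\lambda\rangle_\pm+2\alpha\langle\phi,A\sinh(2\theta A)\phi\rangle\to0. \tag{B2}$$

The second term is non-negative, so it is asymptotically at most $C\theta$. Because $|A|e^{2\theta|A|}\le2A\sinh2\theta A+1/\theta$, it follows that

$$\limsup\,\alpha\,\big\||A|^{1/2}|x|^{-1/2}\Psi_\pm\big\|^2\le C\theta .$$

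The operator $|A|^{1/2}|x|^{-1/2}$ is bounded from $H^1$ to $L^2$, by interpolation. Hence $\alpha p_r\Psi_\pm$, and with it $(H_n-\lambda)\Psi_\pm$, is asymptotically $O(\sqrt\theta)$ in $H^{-1}$. For small $\theta$, Eq. (B1) makes the first term of Eq. (B2) strictly positive. This contradiction proves the claim. The choice of $\theta$ is uniform on compact sets of admissible parameters.

The map $M$ depends analytically on $(v,E,\alpha)$. By Lyapunov-Schmidt reduction, the set where it has a kernel is locally a complex analytic set.

For real $v$ and $\alpha\ge0$, a kernel element gives an eigenfunction of a self-adjoint operator, so $E$ is real. As in Rellich's theorem, this excludes fractional powers in the Puiseux series. At fixed $\alpha$, the set therefore consists locally of isolated points and finitely many real-analytic graphs $E(v)$.

### 3. Exponential decay

Let $E$ be an eigenvalue, and suppose that $[E,E+\alpha_0^2/2]$ contains no threshold. The kernel of $M$ is nontrivial for all small negative $\alpha$. By analyticity in $\alpha$, it is nontrivial up to $\alpha_0$. So some eigenfunction satisfies $e^{\alpha_0|x|}\psi\in H^1$.

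Apply the Phragmén-Lindelöf theorem on $0\le{\rm Im}\,z\le\theta_0$ to

$$\exp\big[\alpha_0(1+i\cot\theta_0)e^z|x|\big]\,e^{izA}\psi ,$$

tested against compactly supported functions. Do the same for $\nabla\psi$ and for the mirrored strip. This shows that

$$e^{\alpha|x|}\psi\in\mathcal X_\theta\quad\text{for all }\alpha\le\alpha_0/2,\ \theta\le\theta_0/2. \tag{B3}$$

### 4. Continuation to $v=0$

Every eigenfunction has $\langle W\rangle>0$, since otherwise it would be an eigenfunction at $v=0$. Eigenfunctions with equal $E$ and different $v$ are orthogonal with respect to $W$. By separability, each fixed $E$ occurs for only countably many $v$.

Suppose that uncountably many $v>0$ admit an eigenvalue. Then uncountably many regular $v$ admit one outside $\mathcal S$, and step 2 with $\alpha=0$ yields an analytic eigenvalue branch $E(v)$. It is not constant, and $E'=\langle W\rangle>0$ at regular points with $E\notin\mathcal S$. So it is strictly increasing.

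Continue the branch to the left as far as possible, to some $v_1\ge0$. It is bounded below, so $E(v)\downarrow E_1$. Choose $\alpha_0$ such that $(E_1,E_1+\alpha_0^2]$ avoids $\mathcal S$. Then choose $0<\alpha\le\alpha_0/2$ such that $E_1+\alpha^2/2$ is not a threshold of $H_n(v_1)$.

Step 2 applies at $(v_1,E_1)$ with this $\alpha$. By Eq. (B3), the resulting analytic set contains $(v,E(v))$ for all regular $v$ just above $v_1$. The branch therefore extends analytically through $v_1$. This contradicts maximality if $v_1>0$, and translation invariance if $v_1=0$.

This completes the induction. The exceptional set in the theorem is the union of these countable sets over $N$.

### 5. The barrier empties

Suppose that no $H_n(v)$ has an eigenvalue, but that the time-averaged probability of finding an atom near the barrier does not tend to zero.

Pass to a subsequence of averaging times along which the joint law of the atom counts in $[-d,d]$, $d\in\mathbb N$, converges. These counts are bounded and increase with $d$. Hence there are $n\ge1$ and $d$ such that the following event has mean probability bounded below, independently of $d'$: atoms $1,\dots,n$ lie in $[-d,d]$ and all others lie outside $[-d',d']$.

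Let $J$ be a smooth cutoff on the scale $d'$ that equals 1 on this event and separates the two groups of atoms. For $\Psi$ bounded in $H^1$, Duhamel's formula gives

$$\big\|Je^{-isH}\Psi-e^{-is(H_n+H_{N-n})}J\Psi\big\|\le Cs/d'.$$

By the RAGE theorem [20], the probability of $[-d,d]^n$ under $H_n$, averaged over $s\in[0,\tau]$, tends to zero as $\tau\to\infty$, uniformly on bounded subsets of $H^1$.

Apply this to $\Psi(t)$ and average over $t$. Taking first $\tau$ and then $d'$ large makes the mean probability of the event arbitrarily small, which is a contradiction. ∎

## References

[1] L. Khaykovich *et al.*, Science **296**, 1290 (2002); K. E. Strecker *et al.*, Nature **417**, 150 (2002).

[2] O. J. Wales *et al.*, arXiv:1906.06083.

[3] J. Holmer, J. Marzuola and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).

[4] A. I. Streltsov, O. E. Alon and L. S. Cederbaum, Phys. Rev. A **80**, 043616 (2009).

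[5] B. Gertjerenken, T. P. Billam, L. Khaykovich and C. Weiss, arXiv:1208.2941.

[6] C.-H. Wang, T.-M. Hong, R.-K. Lee and D.-W. Wang, arXiv:1206.1606.

[7] J. L. Helm, S. J. Rooney, C. Weiss and S. A. Gardiner, arXiv:1401.7202.

[8] B. Gertjerenken, arXiv:1310.7812; L. Amico *et al.*, arXiv:2008.04439.

[9] C. Weiss and Y. Castin, Phys. Rev. Lett. **102**, 010403 (2009); arXiv:1207.7131.

[10] J. B. McGuire, J. Math. Phys. **5**, 622 (1964); C. N. Yang, Phys. Rev. **168**, 1920 (1968).

[11] Q. Liard, arXiv:1609.06254.

[12] P. Hyllus *et al.*, Phys. Rev. A **85**, 022321 (2012); G. Tóth, *ibid.* **85**, 022322 (2012).

[13] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990); D. Yafaev, *ibid.* **154**, 523 (1993); J. Dereziński, Ann. Math. **138**, 427 (1993).

[14] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007).

[15] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

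[16] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[17] R. Froese and I. Herbst, Commun. Math. Phys. **87**, 429 (1982); P. A. Perry, *ibid.* **92**, 481 (1984).

[18] W. O. Amrein, A. Boutet de Monvel and V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians* (Birkhäuser, 1996), Sec. 9.4; M. Damak and V. Georgescu, arXiv:0911.5126.

[19] E. Balslev and J. M. Combes, Commun. Math. Phys. **22**, 280 (1971); B. Simon, *ibid.* **27**, 1 (1972).

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic, 1979), Theorem XI.115.
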